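\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\V}{\mathscr V}
\newcommand{\Lip}{\mathscr L}
\newcommand{\m}{\mathbf m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}

\title{\bf Stochastic Generalized Porous Media Equations:
A Short Proof of Existence, Uniqueness and Ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short self-contained proof is given of the theorem of Da Prato, R\"ockner,
Rozovskii and Wang on stochastic generalized porous media equations.
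Suitable Yosida approximations are shown directly to be Cauchy in norm.
Hence neither the It\^o formula in a Gelfand triple nor Minty's
identification of a weak limit is needed.
\end{abstract}

\section{Main Results}

Fix $r>1$, put $p:=r+1$, and let $\BB:=L^p(\m)$ for a separable probability
space $(E,\mathscr M,\m)$. Let $L$ be a self-adjoint operator on $L^2(\m)$
with an orthonormal basis of eigenfunctions $e_i\in\BB$,
\[
 Le_i=-\lambda_ie_i,\qquad 0<\lambda_1\le\lambda_2\le\cdots\to\infty,
\]
and suppose that $L^{-1}$ is bounded on $\BB$. The state space $H$ is the
completion of $L^2(\m)$ for the inner product $(f,g):=-\m(fL^{-1}g)$. Thus
\begin{equation}\label{emb}
 \lambda_1^{1/2}\|v\|_H\le\|v\|_2\le\|v\|_p,\qquad v\in\BB .
\end{equation}
Identifying $H$ with its dual gives $\BB\subset H\subset\BB'$, and
$(\cdot\,,\cdot)$ also denotes the pairing of $\BB'$ with $\BB$. Setting
$\|\cdot\|_p:=\infty$ on $H\setminus\BB$ makes $\|\cdot\|_p$ lower
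semicontinuous on $H$.

The equation to be studied is
\begin{equation}\label{spde}
 \mathrm dX_t=\big(L\Psi(X_t)+\Phi(X_t)\big)\dd t+Q\dd W_t .
\end{equation}
Here $W$ is a cylindrical Brownian motion on $L^2(\m)$ with respect to a
filtration $(\F_t)$ containing the null sets, for instance its completed
natural filtration. The numbers $q_i^2:=\sum_j\m(e_iQe_j)^2$ are assumed to
satisfy $q:=\sum_iq_i^2/\lambda_i<\infty$. Then
\[
 N_t:=QW_t=\sum_{i\ge1}q_iB^i_te_i
\]
is a continuous Wiener process in $H$, where the $B^i$ are real, possibly
correlated, Brownian motions.

The functions $\Psi,\Phi:\R\to\R$ are continuous, and for some constants
$c\ge0$ and $\eta,\sigma,\theta,\delta\in\R$,
\begin{equation}\label{hyp}
\begin{split}
 &|\Psi(s)|+|\Phi(s)|\le c(1+|s|^r),\\
 &(s-t)(\Psi(s)-\Psi(t))\ge\eta|s-t|^p+\sigma(s-t)^2,\\
 &-\m\big((\Phi(u)-\Phi(v))L^{-1}(u-v)\big)
   \le\theta\|u-v\|_p^p+\delta\|u-v\|_2^2
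\end{split}
\end{equation}
for all $s,t\in\R$ and $u,v\in\BB$. The drift of \eqref{spde} is the map
$A:\BB\to\BB'$ given by
\[
 (A(u),v):=-\m(\Psi(u)v)-\m(\Phi(u)L^{-1}v).
\]

\begin{defn}\label{def}
A solution of \eqref{spde} is a continuous adapted process $X$ in $H$ such
that $\EE\int_0^\infty\e^{-t}\|X_t\|_p^p\dd t<\infty$ and, almost surely,
\begin{equation}\label{sol}
 X_t=X_0+\int_0^tA(X_s)\dd s+N_t\quad\text{in }\BB',\qquad t\ge0 .
\end{equation}
\end{defn}

This is the setting of Da Prato, R\"ockner, Rozovskii and Wang \cite{DRRW}.
Their proof follows the variational method of \cite{P,KR}; see also
\cite{LR}. One takes weak limits of Galerkin approximations, obtains
continuous paths and an energy identity from the It\^o formula of
\cite[Theorem I.3.2]{KR}, and identifies the drift by Minty's argument.
Barbu, Da Prato and R\"ockner \cite{BDR} (for $L=\Delta$) and Marinelli,
Scarpa and Stefanelli \cite{MSS} (in general) use Yosida approximations
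instead. They still have to identify a weak limit, and they still invoke that
It\^o formula. Its short proof in \cite{K} requires $\BB$ to be a Hilbert
space, which is not the case here. If $N$ takes values in $\BB$, one can also
subtract it and apply the existence theory for deterministic monotone
parabolic equations; see \cite{P} and \cite[\S4.4]{B}. For $H$-valued noise
this needs a further approximation on top of that theory.

The aim of this note is to prove the main theorem of \cite{DRRW}
(Theorem 1.3 there) without these results. Put
\[
 a:=\eta-\theta,\quad b:=\lambda_1(\sigma-\delta),\quad
 \kappa:=(r-1)a\lambda_1^{p/2},\quad \gamma(t):=(\kappa t)^{-1/(r-1)},
\]
and write $\Lip(F)$ for the Lipschitz constant of $F:H\to\R$.

\begin{thm}\label{main}
Let \eqref{hyp} hold with $\eta>\theta$ and $\sigma\ge\delta$. Then the
following is true, with a constant $C$ independent of the initial data.
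\begin{enumerate}[(1)]
\item For each $\F_0$-measurable $\xi$ with $\EE\|\xi\|_H^2<\infty$, equation
\eqref{spde} has exactly one solution with $X_0=\xi$, and
\begin{equation}\label{mom}
 \EE\|X_t\|_H^2\le C\big(1+t^{-2/(r-1)}\big),\qquad t>0 .
\end{equation}
The solutions $X(x)$ starting at $x\in H$ form a continuous strong Markov
process.
\item Any two solutions $X,Y$ satisfy, almost surely for all $t\ge s\ge0$,
\begin{equation}\label{poly}
\begin{split}
 \|X_t-Y_t\|_H&\le\big\{\|X_s-Y_s\|_H^{1-r}+\kappa(t-s)\big\}^{-1/(r-1)}\\
 &\le\|X_s-Y_s\|_H\wedge\gamma(t-s).
\end{split}
\end{equation}
The operators $P_tF(x):=\EE F(X_t(x))$ form a Feller semigroup on $C_b(H)$,
and $\Lip(P_tF)\le\Lip(F)$ for every Lipschitz function $F$.
\item There is exactly one invariant probability measure $\mu$. It satisfies
$\mu(\|\cdot\|_p^p)<\infty$ and, for every Lipschitz function $F$,
\begin{equation}\label{erg}
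 \sup_{x\in H}|P_tF(x)-\mu(F)|\le\Lip(F)(\kappa t)^{-1/(r-1)},\qquad t>0 .
\end{equation}
\item Let $\sigma>\delta$. Then any two solutions satisfy
\begin{equation}\label{exp}
 \|X_t-Y_t\|_H\le\e^{-b(t-s)}\|X_s-Y_s\|_H,\qquad t\ge s\ge0,
\end{equation}
and for $t\ge1$ and every Lipschitz function $F$,
\begin{equation}\label{experg}
 \|X_t-Y_t\|_H\le C\e^{-bt},\qquad
 \sup_{x\in H}|P_tF(x)-\mu(F)|\le C\Lip(F)\e^{-bt}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The hypotheses are exactly those of \cite{DRRW}. Two points in the printed
statement need care, and in both the form above is forced by an example.
\begin{enumerate}[(1)]
\item In \cite{DRRW} the rate in (4) is $\sigma-\delta$, without the factor
$\lambda_1$. For $\lambda_1\ge1$ that statement follows from ours. For
$\lambda_1<1$ it is false. Indeed, let $L=\Delta-\lambda_1$ on $[0,1]$ with
Neumann boundary conditions, $\Psi(s)=s+|s|^{r-1}s$, $\Phi=0$ and $Q=0$, so
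that $\sigma=1$ and $\delta=0$. Both $0$ and the spatially constant function
$(2\e^{(r-1)\lambda_1t}-1)^{-1/(r-1)}$ are solutions, and their distance is of
exact order $\e^{-\lambda_1t}$.

\item Definition 1.1 of \cite{DRRW} tests \eqref{sol} only against the $e_i$.
That paper then states that this is equivalent to \eqref{sol}, and uses
\eqref{sol} to prove uniqueness. Clearly \eqref{sol} implies the tested
equations. The converse holds when the $e_i$ span a dense subspace of $\BB$,
as for the Dirichlet Laplacian on a smooth bounded domain. Without density the
theorem requires \eqref{sol}. To see this, take
$f\in L^{p/r}(0,1)\setminus L^2(0,1)$. The functional $v\mapsto\m(fv)$ on
$\BB$ is unbounded for $\|\cdot\|_2$, so its kernel is dense in $L^2$ and
contains an orthonormal basis $(e_i)$. Choose $\lambda_i\uparrow\infty$ with
$\sum_i\|e_i\|_p/\lambda_i<\infty$, which makes $L^{-1}$ bounded on $\BB$. For
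$\Psi(s)=|s|^{r-1}s$, $\Phi=0$ and $Q=0$, the constant paths $0$ and
$\Psi^{-1}(f)$ satisfy all the tested equations but violate \eqref{poly}.
\end{enumerate}
\end{rem}

\begin{rem}
The existence proof compares two Yosida approximations $X^n$ and $X^k$, as in
the classical argument of K\=omura and Kato \cite[Theorem 3.1]{Br}. Let $Y^n$
be the image of $X^n$ under the resolvent. The comparison leaves the cross
terms $(A(Y^k),Y^n-X^n)$. The classical argument controls them by a bound on
$A(Y^k)$ in $H$, which is not available here. We use instead that $X^n$ is an
exponential time average of $Y^n$, up to an explicit term. Hence
$Y^n-X^n\to0$ weakly in $L^p$, and the cross terms vanish if first
$k\to\infty$ and then $n\to\infty$. Such an iterated limit already implies the
Cauchy property.

I have not found this argument in the literature; the other ingredients are
known. The averaging formula appears in \cite[Lemma 3.3]{BDR}, where it gives
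an $L^p$ bound used to prove positivity. The a priori estimate \eqref{apriori}
is as in \cite{BDR,MSS}. Lemma \ref{res} is a special case of the
Browder--Minty theorem, and Lemma \ref{path} combines the usual deterministic
chain rule with the differential inequality of \cite{DRRW}; see \cite{Li} for
both classical facts. The invariant measure is obtained by the standard method
for dissipative systems \cite[\S6.3]{DZ}. All of these steps are proved below.
\end{rem}

\section{Some preliminaries}

By the growth bound in \eqref{hyp} and Vitali's theorem, $u\mapsto\Psi(u)$ and
$u\mapsto\Phi(u)$ are continuous from $L^p$ to $L^{p/r}$. Since $L^{-1}$ is
bounded on $\BB$, it follows that
\begin{equation}\label{cont}
 A:\BB\to\BB'\ \text{is continuous},\qquad
 \|A(u)\|_{\BB'}\le C(1+\|u\|_p^r).
\end{equation}
The other two inequalities in \eqref{hyp}, together with \eqref{emb}, give
\begin{equation}\label{mono}
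 (A(u)-A(v),u-v)\le-a\|u-v\|_p^p-b\|u-v\|_H^2 .
\end{equation}
Taking $v=0$ and using Young's inequality, we find $c_0\ge0$ with
\begin{equation}\label{coer}
 2(A(u),u)\le c_0-a\|u\|_p^p .
\end{equation}
Nothing else about $A$ will be used.

\begin{lem}\label{res}
For $\vv>0$ and $x\in H$ there is a unique $y=J_\vv x\in\BB$ with
$y-\vv A(y)=x$. The map $J_\vv$ is $1$-Lipschitz on $H$ and continuous from
$H$ to $\BB$.
\end{lem}

\begin{proof}
Put $R(v):=v-\vv A(v)-x$. By \eqref{coer} there is $K$ such that $(R(v),v)>0$
for $\|v\|_p\ge K$. Let $\BB_k$ be increasing finite-dimensional subspaces
with dense union in $\BB$. By Brouwer's theorem, a continuous vector field on
a Euclidean space that points outwards on a sphere has a zero. So there is
$y_k\in\BB_k$ such that $R(y_k)$ vanishes on $\BB_k$, and then
$\|y_k\|_p<K$. Along a subsequence, $y_k\to y$ weakly in $\BB$. Choose
$v_k\in\BB_k$ with $v_k\to y$ in norm. By \eqref{mono} and \eqref{cont},
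\[
 \vv a\|y_k-v_k\|_p^p\le(R(y_k)-R(v_k),y_k-v_k)=-(R(v_k),y_k-v_k)\to0 .
\]
Thus $y_k\to y$ in norm, and $R(y)=0$. If $y,y'$ are solutions for $x,x'$,
then \eqref{mono} gives
\[
 \|y-y'\|_H^2+\vv a\|y-y'\|_p^p\le\|x-x'\|_H\|y-y'\|_H ,
\]
which implies the remaining assertions.
\end{proof}

\begin{lem}\label{path}
Let the paths $X,Y\in C([0,T];H)\cap L^p(0,T;\BB)$ satisfy \eqref{sol} on
$[0,T]$ with the same path $N$. Then \eqref{poly} and \eqref{exp} hold for
$0\le s\le t\le T$.
\end{lem}

\begin{proof}
Put $z:=X-Y$ and $g:=A(X)-A(Y)\in L^{p/r}(0,T;\BB')$, so that
$z_t=z_0+\int_0^tg_u\dd u$. For $0<h<T-t$,
\[
 \frac1h\int_0^t\big(\|z_{s+h}\|_H^2-\|z_s\|_H^2\big)\dd s
 =\int_0^t\Big(\frac1h\int_s^{s+h}g_u\dd u,\ z_{s+h}+z_s\Big)\dd s .
\]
Let $h\to0$. The left side tends to $\|z_t\|_H^2-\|z_0\|_H^2$, since $z$ is
continuous in $H$. The right side tends to $2\int_0^t(g_s,z_s)\dd s$, since
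translation is continuous in $L^{p/r}$ and in $L^p$. So $f:=\|z\|_H^2$ is
absolutely continuous, and by \eqref{mono} and \eqref{emb},
\[
 f'\le-2a\lambda_1^{p/2}f^{p/2}-2bf\qquad\text{a.e.}
\]
Hence $\e^{2bt}f(t)$ is nonincreasing, which is \eqref{exp}. If $f(t)>0$, then
$f>0$ on $[0,t]$ and $(f^{(1-r)/2})'\ge\kappa$ a.e.\ there. Integrating over
$[s,t]$ gives \eqref{poly}, which is trivial if $f(t)=0$.
\end{proof}

\section{Proof of the existence}

Fix $T>0$. Consider the reflexive space $\V:=L^p([0,T]\times\Omega;\BB)$ and
its dual $\V'=L^{p/r}([0,T]\times\Omega;\BB')$, with the pairing
\[
 [U,Y]:=\EE\int_0^T(U_t,Y_t)\dd t .
\]
By \eqref{cont} and Vitali's theorem, $A:\V\to\V'$ is continuous and maps
bounded sets to bounded sets. It\^o's formula for $\|\cdot\|_H^2$ will be
applied only to processes with $H$-valued drift and finite-dimensional noise.
For these it is the sum of the one-dimensional formulas for the coordinates.

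\paragraph{a)} The approximation.\\
Let $\pi_n$ be the orthogonal projection of $H$ onto
$\mathrm{span}\{e_1,\dots,e_n\}$. Put $\xi_n:=1_{\{\|\xi\|_H\le n\}}\pi_n\xi$
and $N^n:=\pi_nN$. Choose $\vv_n\in(0,1/n]$ so small that
\begin{equation}\label{G}
 G^n_t:=\e^{-t/\vv_n}\xi_n+\sum_{i\le n}q_ie_i\int_0^t\e^{-(t-s)/\vv_n}\dd B^i_s
 \quad\text{satisfies}\quad\|G^n\|_\V\le1 .
\end{equation}
This is possible because $\xi_n$ is a bounded $\BB$-valued random variable and
each of the $n$ integrals is centred Gaussian with variance at most $\vv_n/2$.

By Lemma \ref{res}, $A\circ J_\vv=(J_\vv-I)/\vv$ is Lipschitz on $H$. So Picard
iteration gives a continuous adapted process $X^n$ with
$\EE\sup_{t\le T}\|X^n_t\|_H^2<\infty$ and
\begin{equation}\label{approx}
 X^n_t=\xi_n+\int_0^tA(Y^n_s)\dd s+N^n_t,\qquad Y^n:=J_{\vv_n}X^n .
\end{equation}
The process $Y^n$ is continuous in $\BB$. Write
\[
 U^n:=A(Y^n),\qquad D^n:=Y^n-X^n=\vv_nU^n .
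\]
Then $(U^n,X^n)=(A(Y^n),Y^n)-\vv_n^{-1}\|D^n\|_H^2$. With $c_1:=c_0+q$,
It\^o's formula and \eqref{coer} yield
\begin{equation}\label{apriori}
 \EE\|X^n_t\|_H^2
 +\EE\int_0^t\Big(a\|Y^n_s\|_p^p+\frac2{\vv_n}\|D^n_s\|_H^2\Big)\dd s
 \le\EE\|\xi\|_H^2+c_1t .
\end{equation}
Thus $(Y^n)$ is bounded in $\V$, and $(U^n)$ is bounded in $\V'$. From now on
all indices run through a subsequence along which $U^n$ converges weakly in
$\V'$, say to $U$.

\paragraph{b)} $D^n\to0$ weakly in $\V$.\\
Equation \eqref{approx} reads
$\mathrm dX^n_t=\vv_n^{-1}(Y^n_t-X^n_t)\dd t+\mathrm dN^n_t$. By variation of
constants,
\[
 X^n_t=G^n_t+\int_0^t\vv_n^{-1}\e^{-(t-s)/\vv_n}\,Y^n_s\dd s .
\]
The kernel has mass at most one, so Young's convolution inequality and
\eqref{G} give $\|X^n\|_\V\le1+\|Y^n\|_\V$. Hence $(X^n)$ and $(D^n)$ are
bounded in $\V$. By \eqref{apriori}, $D^n\to0$ in
$L^2([0,T]\times\Omega;H)$. So $0$ is the only weak limit point of $(D^n)$ in
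$\V$, and the claim follows by reflexivity.

\paragraph{c)} $(Y^n)$ is Cauchy in $\V$.\\
For $k>n$ put $Z:=X^n-X^k$ and
$M_t:=\int_0^t(Z_s,\mathrm dN^n_s-\mathrm dN^k_s)$. By It\^o's formula,
\begin{equation}\label{diff}
 \|Z_t\|_H^2=\|\xi_n-\xi_k\|_H^2+t\sum_{n<i\le k}\frac{q_i^2}{\lambda_i}
 +2\int_0^t(U^n_s-U^k_s,Z_s)\dd s+2M_t .
\end{equation}
The sum of the first two terms on the right has expectation at most
\[
 \rho_n:=\sup_{k>n}\EE\|\xi_n-\xi_k\|_H^2+T\sum_{i>n}\frac{q_i^2}{\lambda_i},
\]
and $\rho_n\to0$. Take expectations in \eqref{diff} at $t=T$, insert
$Z=(Y^n-Y^k)-(D^n-D^k)$, and apply \eqref{mono}. Since
$(U^j,D^j)=\vv_j\|U^j\|_H^2\ge0$, we obtain
\begin{align*}
 2a\|Y^n-Y^k\|_\V^p&\le\rho_n-2[U^n-U^k,D^n-D^k]\\
 &\le\rho_n+2[U^n,D^k]+2[U^k,D^n].
\end{align*}
Keep $n$ fixed and let $k\to\infty$. By b),
\[
 2a\limsup_{k\to\infty}\|Y^n-Y^k\|_\V^p\le\rho_n+2[U,D^n].
\]
By b) again, the right side tends to $0$ as $n\to\infty$. This proves the
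claim, because for every $n$
\[
 \limsup_{j,k\to\infty}\|Y^j-Y^k\|_\V\le2\limsup_{k\to\infty}\|Y^n-Y^k\|_\V .
\]
So $Y^n\to Y$ in $\V$ for some $Y$, and therefore $U^n\to A(Y)$ in the norm
of $\V'$.

\paragraph{d)} Passage to the limit.\\
Let $S:=\EE\sup_{t\le T}\|Z_t\|_H^2<\infty$. Since $\EE M_T^2\le\rho_nS$,
Doob's inequality gives
$2\EE\sup_{t\le T}|M_t|\le4(\rho_nS)^{1/2}\le S/2+8\rho_n$. Hence, by
\eqref{diff},
\[
 \EE\sup_{t\le T}\|X^n_t-X^k_t\|_H^2
 \le18\rho_n+4\|U^n-U^k\|_{\V'}\|X^n-X^k\|_\V .
\]
By b) and c), this tends to $0$ as $k>n\to\infty$. Thus $X^n$ converges in
$L^2(\Omega;C([0,T];H))$ to a continuous adapted process $X$. As $D^n\to0$, we
have $X=Y$ a.e. Letting $n\to\infty$ in \eqref{approx} and \eqref{apriori}
now gives \eqref{sol} on $[0,T]$ with $X_0=\xi$, and
\begin{equation}\label{energy}
 \EE\|X_t\|_H^2+a\,\EE\int_0^t\|X_s\|_p^p\dd s\le\EE\|\xi\|_H^2+c_1t .
\end{equation}
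By Lemma \ref{path}, the processes obtained for $T=1,2,\dots$ extend one
another. The resulting process satisfies \eqref{energy} for all $t\ge0$, so it
has the integrability required in Definition \ref{def}.

\section{Proof of the other assertions}

\paragraph{a)} Proof of (1) and (2).\\
Lemma \ref{path} gives \eqref{poly}, and with it uniqueness. By \eqref{poly}
and dominated convergence, $P_t$ preserves $C_b(H)$. For Lipschitz $F$, the
function $P_tF$ is finite by \eqref{energy}, and $\Lip(P_tF)\le\Lip(F)$ by
\eqref{poly}.

The rest follows from one coupling. Let $X$ be a solution, $\tau$ a finite
stopping time and $y\in H$. The Wiener process
$N^\tau:=N_{\tau+\cdot}-N_\tau$ has the law of $N$ and is independent of
$\F_\tau$. By its construction from Picard iterates, $X(y)$ is almost surely a
Borel function of $N$. Let $X^\tau(y)$ be the same function of $N^\tau$. This
process has the law of $X(y)$, is independent of $\F_\tau$, and satisfies
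\eqref{sol} with $N^\tau$ in place of $N$. Since $X_{\tau+\cdot}$ satisfies
that equation too, Lemma \ref{path} gives
\begin{equation}\label{couple}
 \|X_{\tau+t}-X^\tau_t(y)\|_H\le\|X_\tau-y\|_H\wedge\gamma(t)\qquad\text{a.s.}
\end{equation}

Given $t>0$, apply \eqref{couple} with $y=0$ on the interval $[t-h,t]$, where
$h:=t\wedge1$. By \eqref{energy},
\[
 \EE\|X_t\|_H^2\le2\gamma(h)^2+2\EE\|X_h(0)\|_H^2\le2\gamma(t\wedge1)^2+2c_1,
\]
which is \eqref{mom}.

For bounded Lipschitz $F$, \eqref{couple} implies
\[
 \big|\EE\big(F(X_{\tau+t})\mid\F_\tau\big)-P_tF(y)\big|
 \le\Lip(F)\|X_\tau-y\|_H
\]
almost surely, simultaneously for all $y$ in a countable dense subset of $H$.
Letting $y\to X_\tau(\omega)$ gives
$\EE(F(X_{\tau+t})\mid\F_\tau)=P_tF(X_\tau)$. This extends to bounded Borel
$F$ by the monotone class theorem. So the strong Markov property holds, and
$(P_t)$ is a semigroup.

\paragraph{b)} Proof of (3).\\
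Let $\mu_t$ be the law of $X_t(0)$. By \eqref{couple} with $X=X(0)$, $\tau=s$
and $y=0$, the Prokhorov distance between $\mu_{s+t}$ and $\mu_t$ is at most
$\gamma(t)$. On a complete separable metric space, this metric is complete and
metrizes weak convergence \cite[Theorem 6.8]{Bi}. Hence $\mu_t$ converges
weakly to a probability measure $\mu$. It is invariant, since
\[
 \mu(P_sF)=\lim_{t\to\infty}\mu_t(P_sF)=\lim_{t\to\infty}\mu_{t+s}(F)=\mu(F),
 \qquad F\in C_b(H).
\]

Now let $\mu$ be any invariant probability measure. Integrating \eqref{mom} at
$t=1$ gives $\mu(\|\cdot\|_H^2)\le2C$. So every Lipschitz function $F$ is
$\mu$-integrable, and
\begin{equation}\label{mix}
 |P_tF(x)-\mu(F)|\le\Lip(F)\int_H\EE\|X_t(x)-X_t(y)\|_H\,\mu(\mathrm dy).
\end{equation}
With \eqref{poly} this proves \eqref{erg}, and hence the uniqueness of $\mu$.
Finally, by invariance and \eqref{energy},
\[
 a\,\mu(\|\cdot\|_p^p)
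 =a\int_H\EE\int_0^1\|X_t(x)\|_p^p\dd t\,\mu(\mathrm dx)\le2C+c_1 .
\]

\paragraph{c)} Proof of (4).\\
Lemma \ref{path} gives \eqref{exp}. Using \eqref{poly} on $[0,1]$ and
\eqref{exp} on $[1,t]$, we get
\[
 \|X_t-Y_t\|_H\le\gamma(1)\e^{-b(t-1)},\qquad t\ge1 .
\]
This is the first estimate in \eqref{experg}, and inserting it in \eqref{mix}
gives the second.\qed

\begin{thebibliography}{99}

\bibitem{B} V. Barbu,
\emph{Nonlinear Differential Equations of Monotone Types in Banach Spaces},
Springer, 2010.

\bibitem{BDR} V. Barbu, G. Da Prato and M. R\"ockner,
\emph{Existence and uniqueness of nonnegative solutions to the stochastic
porous media equation}, Indiana Univ. Math. J. 57 (2008), 187--211;
arXiv:math/0703420.

\bibitem{Bi} P. Billingsley,
\emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{Br} H. Br\'ezis,
\emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les
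espaces de Hilbert}, North-Holland, 1973.

\bibitem{DRRW} G. Da Prato, M. R\"ockner, B.L. Rozovskii and F.-Y. Wang,
\emph{Strong solutions of stochastic generalized porous media equations:
existence, uniqueness, and ergodicity}, Comm. Partial Differential Equations
31 (2006), 277--291. Cited in the version arXiv:math/0512259.

\bibitem{DZ} G. Da Prato and J. Zabczyk,
\emph{Ergodicity for Infinite Dimensional Systems},
Cambridge University Press, 1996.

\bibitem{K} N.V. Krylov,
\emph{A relatively short proof of It\^o's formula for SPDEs and its
applications}, Stoch. PDE: Anal. Comp. 1 (2013), 152--174; arXiv:1208.3709.

\bibitem{KR} N.V. Krylov and B.L. Rozovskii,
\emph{Stochastic evolution equations}, J. Soviet Math. 16 (1981), 1233--1277.

\bibitem{Li} J.-L. Lions,
\emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non
lin\'eaires}, Dunod, 1969.

\bibitem{LR} W. Liu and M. R\"ockner,
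\emph{Stochastic Partial Differential Equations: An Introduction},
Springer, 2015.

\bibitem{MSS} C. Marinelli, L. Scarpa and U. Stefanelli,
\emph{An alternative proof of well-posedness of stochastic evolution equations
in the variational setting}, arXiv:2009.09700, 2020.

\bibitem{P} E. Pardoux,
\emph{\'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires
monotones}, Th\`ese, Universit\'e Paris XI, 1975.

\end{thebibliography}
\end{document}
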